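\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{result}{Result}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{The Attainable Efficiency Properties in Multiple-Type Housing Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In multiple-type housing markets, no \textsl{individually rational} and \textsl{strategy-proof} mechanism is \textsl{Pareto efficient}. We determine which weaker properties are attainable. An efficiency property is given by an arbitrary list of connected trades that no group of agents should be able to carry out profitably.

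Such a property is attainable in markets of every size if and only if it is satisfied by a block top-trading-cycles mechanism, which ties types into blocks and runs TTC in each block. With additive preferences, any disjoint blocks can be used. With separable preferences, either all blocks are single types or there is only one block. With strict preferences, there is only one block. The classification needs no \textsl{non-bossiness} and is unchanged if lotteries and cardinal reports are allowed. Each maximal attainable property is satisfied by exactly one \textsl{individually rational} and \textsl{strategy-proof} deterministic mechanism.

As a corollary, we prove the compatibility test proposed informally by \citet{feng}: for separable preferences, a property that involves every type is attainable if and only if coordinatewise TTC or bundle TTC satisfies it.
\end{abstract}

\section{Introduction}
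\subsection{Motivating examples and main results}
Suppose that each doctor in a hospital holds a weekend duty, a ward and a holiday week. The hospital runs a voluntary exchange. Afterwards, the doctors may still find trades that they would all like to make.\smallskip

\noindent\textbf{A chain.} Ann swaps weekends with Bob, and Bob swaps wards with Carol.\smallskip

\noindent\textbf{A triangle.} In addition to these two swaps, Carol swaps holidays with Ann.\smallskip

\noindent\textbf{A package.} Two doctors swap their weekends and their wards together.\smallskip

Which of these trades can the hospital promise to leave unprofitable, if truthful reporting must be a dominant strategy?

The setting is the multiple-type housing market of \citet{moulin}. Promising to leave no profitable trade at all is \textsl{Pareto efficiency}, which is incompatible with \textsl{individual rationality} and \textsl{strategy-proofness} \citep{kqw}. \citet{feng} identifies two promises that can be kept. The coordinatewise top-trading-cycles mechanism (cTTC) leaves no profitable trade within one type, and the bundle top-trading-cycles mechanism (bTTC) leaves no profitable exchange of whole allotments. After examining several variants, he suggests that these two mechanisms serve as a test, in that a reasonable property which neither satisfies is unattainable. He does not define ``reasonable'' or prove the suggestion.

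We classify all promises of this kind. A property may list any collection of connected trades, however many agents and types they involve. Theorem~\ref{thm:main} shows that the property is attainable exactly when
\begin{itemize}
\item each listed trade consists of cycles joined at single agents in a tree-like pattern,
\item each of these cycles passes one fixed block of types from agent to agent, and
\item the blocks are disjoint and, outside the additive domain, meet one further restriction.
\end{itemize}
Running TTC separately in each block then keeps the promise.

For example, with separable preferences the hospital can rule out chains, but it cannot rule out triangles. It can rule out packages, but then it cannot also rule out swaps of holidays. With additive preferences it can rule out both packages and holiday swaps.

Two further theorems complete the picture. Theorem~\ref{thm:most} shows that the same limits apply to a promise made only to a majority of the groups that could make a trade. Theorem~\ref{thm:unique} shows that each maximal attainable property determines the mechanism.

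\subsection{Our contributions}
\noindent\textbf{Strategic robustness and efficiency.}
The conflict between our two basic properties and \textsl{Pareto efficiency} goes back to \citet{sonmez} and \citet{kqw}. Later work studies particular relaxations. These include \textsl{second-best incentive compatibility} \citep{klaus,anno}, \textsl{unanimity} \citep{fkk}, and the five properties in \citet{feng}. Others keep more efficiency and weaken the incentive requirement \citep{coreno}. We treat the efficiency property as the unknown and give a necessary and sufficient condition on it.\medskip

\noindent\textbf{Restricted exchange.}
\citet{bj} show that strategy-proof exchange of divisible goods must follow prespecified proportions. For indivisible goods, \citet{papai03} characterizes segmented trading cycles, using \textsl{non-bossiness} among other properties. \citet{papai07} characterizes fixed deal exchange rules by \textsl{individual rationality}, \textsl{strategy-proofness} and a weak form of efficiency. Our result for strict preferences is close to hers in spirit. For two agents with additive preferences, disjoint bundled deals appear in the characterization of \citet{abcm}. Our proof must handle arbitrarily many agents, who cannot express complementarities and who may be bossy.\medskip

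\noindent\textbf{TTC based mechanisms.}
Block TTC combines two known ideas, segmentation and bundling, and we do not claim it as new. What is new is that its efficiency guarantees exhaust the possibilities. Theorem~\ref{thm:unique} extends the characterization of TTC by \citet{ma} to every maximal member of this family.

\subsection{Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:results} the results. Section~\ref{sec:discussion} discusses their scope and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the remaining proofs, and Appendix~\ref{app:indep} shows that the properties in Theorem~\ref{thm:unique} are independent.

\section{Preliminaries}\label{sec:model}
\subsection{Multiple-type housing markets}
Let $N=\{1,\dots,n\}$, $n\ge2$, be the set of agents and $T=\{1,\dots,m\}$ the set of types. Agent $j$ owns one object $o_j^t$ of each type $t$, and $e_j$ is his endowment. An object that he does not own is \textit{foreign} to him. A \textit{bundle} contains one object of each type.

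An \textit{allocation} is a list $x=(x^t)_{t\in T}$ of permutations of $N$, where $x^t(i)=j$ means that $i$ receives $o_j^t$. Agent $i$'s allotment is $x_i$, and $e$ is the endowment allocation. Agent $i$ \textit{trades} at $x$ if $x_i\neq e_i$.

Preferences are linear orders over bundles. A bundle is \textit{acceptable} if it is at least as good as the endowment. We consider three nested domains.\smallskip

\noindent\textbf{Strict preferences.} All linear orders are allowed.\smallskip

\noindent\textbf{Separable preferences.} The ranking of the objects of each type does not depend on the objects held in other types.\smallskip

\noindent\textbf{Additive preferences.} Bundles are ranked, without ties, by the sum of the values of their objects.

\subsection{Mechanisms and their properties}
A \textit{mechanism} $f$ selects an allocation $f(R)$ at each preference profile $R$ in the domain.\smallskip

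\noindent\textbf{Individual rationality}: Every agent always receives an acceptable bundle.\smallskip

\noindent\textbf{Strategy-proofness}: No agent ever obtains a better bundle by misreporting.\smallskip

A \textit{trade} is a list $p=(p^t)_{t\in T}$ of permutations, not all equal to the identity. When $p$ is carried out, agent $i$ receives the type-$t$ object currently held by $p^t(i)$. We write $p_i$ for the bundle that $i$ obtains when $p$ is carried out at $e$. The \textit{participants} are the agents with $p_i\ne e_i$. The trade \textit{improves} $x$ if carrying it out at $x$ makes every participant better off.

The \textit{graph} of $p$ has the participants as nodes. For $i\neq j$, it has an arc $i\to j$ if the set $\{t:p^t(i)=j\}$ is nonempty, and this set is the \textit{label} of the arc. A trade is \textit{connected} if its graph is. Every arc lies on a cycle of some $p^t$, so a connected trade has a strongly connected graph. Throughout, cycles are directed, simple and of length at least two.

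Two trades have the same \textit{shape} if they differ only in the names of their participants. A shape makes sense in every market with enough agents. Let $\PP$ be any set of shapes of connected trades.\smallskip

\noindent\textbf{$\PP$-efficiency}: At no profile $R$ is $f(R)$ improved by a trade whose shape is in $\PP$.\smallskip

We call $\PP$ \textit{attainable} on a domain if, for every $n$, some mechanism is \textsl{individually rational}, \textsl{strategy-proof} and \textsl{$\PP$-efficient}.

\begin{remark}{\textbf{Scope of the definition}}\ \\
A disconnected improvement consists of separate improvements among disjoint groups. So connectedness is no restriction if a property that rules out a trade also rules out its separate parts. In particular, \textsl{Pareto efficiency} is obtained by listing all connected shapes. \textsl{Coordinatewise}, \textsl{pairwise}, \textsl{pairwise coordinatewise}, \textsl{coalitional} and \textsl{$T'$-types pairwise efficiency} \citep{feng} are also special cases.\hfill$\diamond$
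\end{remark}

Our negative results hold for a wider class of mechanisms. In a \textit{random mechanism}, each agent reports a utility function that represents a preference in the domain, and the outcome is a lottery over allocations. On the additive domain, the function itself is additive. \textsl{Strategy-proofness} refers to expected utility. \textsl{Individual rationality} and \textsl{$\PP$-efficiency} must hold with probability one.

\subsection{TTC extensions}
When $m=1$, Gale's TTC algorithm lets each agent point to the owner of his best remaining object, executes and removes the resulting cycles, and repeats.

A \textit{block structure} $\Pi$ is a family of pairwise disjoint nonempty subsets of $T$, called \textit{blocks}. The blocks need not cover $T$. We call $\Pi$ \textit{admissible}
\begin{itemize}
\item for additive preferences, always;
\item for separable preferences, if $|\Pi|\le1$ or every block is a singleton;
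\item for strict preferences, if $|\Pi|\le 1$.
\end{itemize}

\noindent\textbf{The block TTC mechanism ($\Pi$-TTC).} For each $B\in\Pi$, treat the package $(o_j^t)_{t\in B}$ as a single house owned by $j$. Each agent ranks these houses with his own objects held fixed in the other types. Run TTC in each block, and leave the types outside all blocks untraded.\smallskip

The partition of $T$ into singletons gives cTTC \citep{wako}, and $\Pi=\{T\}$ gives bTTC.

A \textit{$B$-cycle} is a trade whose graph is a single cycle with label $B$ on every arc. A cycle in the graph of a trade is \textit{uniform} if all its arcs have the same label, which is then the label of the cycle. A \textit{$\Pi$-tree} is a connected trade in which every cycle is uniform and has its label in $\Pi$. Such a trade consists of block cycles joined at single agents. The chain in the introduction is a tree of single-type cycles. The triangle is not a $\Pi$-tree for any $\Pi$.\smallskip

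\noindent\textbf{$\Pi$-efficiency}: At no profile $R$ is $f(R)$ improved by a $B$-cycle with $B\in\Pi$.

\section{Results}\label{sec:results}
Our proofs rely on one published result.

\begin{result}[\citealp{ss,roth}]\label{res:ttc}
For $m=1$, TTC is \textsl{individually rational}, \textsl{strategy-proof} and \textsl{Pareto efficient}.
\end{result}

\subsection{Attainable properties}
We begin with what block TTC achieves.

\begin{proposition}\label{prop:ttc}
Let $\Pi$ be admissible. Then $\Pi$-TTC is \textsl{individually rational}, \textsl{strategy-proof} and \textsl{$\Pi$-efficient}. Moreover, no $\Pi$-tree improves an allocation selected by a \textsl{$\Pi$-efficient} mechanism.
\end{proposition}
\begin{proof}
By admissibility, an agent's ranking of the houses in one block does not depend on the houses he receives in other blocks. So the first statement follows from Result~\ref{res:ttc}, applied in each block.

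Suppose that a $\Pi$-tree improves an allocation. If $\Pi=\{B\}$, each participant has a single outgoing arc, so the trade is a $B$-cycle. Otherwise, preferences are additive, or they are separable and all blocks are singletons. In either case, each participant would gain from the objects received along one of his arcs alone. Choose such an arc for each participant. The chosen arcs contain a cycle, which is uniform with a label $B\in\Pi$. This is an improving $B$-cycle.
\end{proof}

Our main result says that nothing more is possible.

\begin{theorem}\label{thm:main}
Consider additive, separable or strict preferences, and let $\PP$ be a set of shapes of connected trades. The following are equivalent.
\begin{itemize}
\item[(a)] $\PP$ is attainable.
\item[(b)] For infinitely many $n$, some random mechanism is \textsl{individually rational}, \textsl{strategy-proof} and \textsl{$\PP$-efficient}.
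\item[(c)] There is an admissible $\Pi$ such that every shape in $\PP$ is a $\Pi$-tree.
\item[(d)] There is an admissible $\Pi$ such that $\Pi$-TTC is \textsl{$\PP$-efficient} for every $n$.
\end{itemize}
If every shape in $\PP$ has at most $k$ participants, then in (b) a single $n\ge 2k-2$ suffices. For strict preferences, a single $n\ge k$ suffices.
\end{theorem}

The proof is in Appendix~\ref{app:main}. It finds two obstructions and shows that there are no others. The first is a cycle that is not uniform. The second is a pair of uniform cycles whose labels do not fit into one admissible block structure.

In both cases we construct a profile at which two agents can each secure a good outcome by misreporting, although no allocation is that good for both. Conflicts of this kind underlie the impossibilities in \citet{sonmez} and \citet{feng}. The difficulty here is to build one from an arbitrary trade, when the mechanism may respond with any other allocation. For the first obstruction, we do so by duplicating a single participant.

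\begin{example}[\textbf{The triangle}]\ \\
Let Carol and Dana be interchangeable. Each wants only Ann's holiday, and would accept Bob's ward in order to get it. Ann wants only Bob's weekend, and she prefers Carol's holiday to Dana's. Bob wants only a ward, and he prefers Dana's to Carol's. Both triangles improve the endowment.

If Ann refuses Dana's holiday, the mechanism must still trade, and Ann gets Bob's weekend. If Bob refuses Carol's ward, it must still trade, and Bob gets Dana's ward. Under truthful reporting, each must do at least as well. But if Bob gets Dana's ward, then Dana takes Ann's holiday and Ann is left with Dana's.\hfill$\diamond$
\end{example}

If every type is moved by some shape in $\PP$, then the blocks in (c) cover $T$. This gives Feng's test.

\begin{corollary}[Compatibility test]\label{cor:test}
Suppose that each type is moved by some shape in $\PP$. For separable preferences, $\PP$ is attainable if and only if cTTC or bTTC is \textsl{$\PP$-efficient} for every $n$. For strict preferences, it is attainable if and only if bTTC is.
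\end{corollary}

The hypothesis holds for every nonempty $\PP$ that treats types symmetrically. It cannot be dropped, as the fourth row of Table~\ref{tab} shows. The fifth row shows that the test does not extend to additive preferences. Neither cTTC nor bTTC satisfies the properties in these two rows.

\begin{table}[htb]
\centering
\caption{Attainability for $m\ge3$, read off from Theorem~\ref{thm:main}}\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
Trades ruled out & Additive & Separable & Strict\\\hline
Single-type cycles, or trees of them & $+$ & $+$ & $-$\\\hline
Cycles of whole allotments & $+$ & $+$ & $+$\\\hline
Swaps of any proper subset of types & $-$ & $-$ & $-$\\\hline
Swaps of the package $\{1,2\}$ & $+$ & $+$ & $+$\\\hline
Swaps of $\{1,2\}$ and swaps of $\{3\}$ & $+$ & $-$ & $-$\\\hline
Triangles & $-$ & $-$ & $-$\\\hline
\end{tabular}
\end{table}

\subsection{Guarantees for some groups only}
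\textsl{$\PP$-efficiency} makes the same promise to all groups of agents, and it applies at every selected allocation. Much less is needed for our negative conclusions. Say that a random mechanism \textit{respects} a trade $p$ if it selects $e$ with probability zero at every profile where $p$ improves $e$. Such a mechanism need not carry out $p$. It only has to do something.

\begin{theorem}\label{thm:most}
Let $f$ be an \textsl{individually rational} and \textsl{strategy-proof} random mechanism for $n$ agents, on any of the three domains.
\begin{itemize}
\item[(i)] If a connected shape has $k\le n$ participants and a non-uniform cycle, then $f$ respects at most a fraction $1/(n-k+1)$ of the trades of that shape.
\item[(ii)] There is an admissible $\Pi$ with the following property. If a connected shape has at most $n/2+1$ participants and $f$ respects more than half of the trades of that shape, then the shape is a $\Pi$-tree.
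\end{itemize}
\end{theorem}

Theorem~\ref{thm:most} assumes neither efficiency nor symmetry of $f$. In a large market, for instance, every \textsl{individually rational} and \textsl{strategy-proof} mechanism fails to respect almost all triangles.

\subsection{Maximal properties and their mechanisms}
Call an admissible $\Pi$ \textit{maximal} if no block can be added to it without losing admissibility. A two-agent $B$-cycle is a $\Pi$-tree only if $B\in\Pi$. Hence Theorem~\ref{thm:main} gives a complete list of the strongest attainable properties.

\begin{corollary}
The inclusion-maximal attainable sets of shapes are the sets of all $\Pi$-trees, one for each maximal $\Pi$. The maximal block structures are
\begin{itemize}
\item for additive preferences, the partitions of $T$;
\item for separable preferences, the partition into singletons and the structures $\{B\}$ with $|B|\ge2$, which is $2^m-m$ in all;
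\item for strict preferences, the $2^m-1$ structures $\{B\}$.
\end{itemize}
\end{corollary}

By Proposition~\ref{prop:ttc}, the corresponding property is \textsl{$\Pi$-efficiency}. It leaves no choice of deterministic mechanism.

\begin{theorem}\label{thm:unique}
Consider any of the three domains, any $n\ge2$ and any maximal $\Pi$. Then $\Pi$-TTC is the only mechanism that satisfies
\begin{itemize}
\item \textsl{individual rationality},
\item \textsl{strategy-proofness}, and
\item \textsl{$\Pi$-efficiency}.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:unique}. Following an idea of \citet{sethuraman} for $m=1$, it studies a smallest profile at which two mechanisms disagree. The additional work is to show that a mechanism can neither split a block nor trade a type outside the blocks.

\begin{remark}{\textbf{The cost of bundling}}\ \\
With separable preferences, suppose that a mechanism leaves no improving cycle in a package of two or more types. By Theorem~\ref{thm:unique}, it can then never trade any other type. With additive preferences, the remaining types can still be traded.\hfill$\diamond$
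\end{remark}

\section{Discussion}\label{sec:discussion}
\subsection{Significance}
A designer who wants an efficiency guarantee of our kind has a single decision to make, namely which types to tie together. Lotteries, cardinal information and bossy behavior add no attainable property. To check a proposed property, it is enough to inspect its shapes one and two at a time.

\subsection{Related characterizations of TTC extensions}
For separable preferences and singleton blocks, Theorem~\ref{thm:unique} is Theorem~1 of \citet{feng}. For $\Pi=\{T\}$, it is his Theorem~6 without \textsl{non-bossiness}, the requirement that no agent can change the allocation without changing his own allotment.\footnote{Example~9 of \citet{feng} is meant to show that \textsl{non-bossiness} is needed, but that mechanism is manipulable. Take lexicographic preferences. Agent 1 ranks the owners $3,2,1$ in both types. Agent 2 cares most about type 2, where he ranks them $3,2,1$. Agent 3 cares most about type 1, where he ranks his own object first, and in type 2 he prefers $o_1^2$ to his own. The mechanism selects $e$. If agent 1 instead puts $e_2$ at the top, he receives it.}

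\citet{fkk} characterize cTTC using \textsl{unanimity} and \textsl{non-bossiness}. \citet{wang} finds the largest domain extending the lexicographic one on which their properties are compatible. He fixes the properties and varies the domain, whereas we fix the domain and vary the property. As reported in \citet[Section~4.2]{feng}, Feng, Klaus and Klijn also characterize the hybrids of bTTC and no trade by \textsl{individual rationality}, \textsl{group strategy-proofness} and \textsl{anonymity}. We impose neither of the last two properties.

\subsection{Limits of the classification}
For additive and separable preferences, our proof needs some agents beyond the participants of a trade. We do not know whether the classification holds in a fixed market when the offending trades involve more than $n/2+1$ agents. We also do not classify properties that rule out a disconnected trade while allowing its parts. Properties not defined by shapes, such as \textsl{unanimity}, are outside our framework.

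\section{Conclusion}\label{sec:conclusion}
Among efficiency properties defined by connected trades, those compatible with \textsl{individual rationality} and \textsl{strategy-proofness} are exactly those delivered by block TTC. The preference domain determines which blocks can coexist, and each maximal choice of blocks determines the mechanism.

\appendix
\section{Appendix: proofs}\label{app:proofs}
\subsection{Auxiliary reports}\label{app:reports}
Fix $\varepsilon>0$ such that $\eta\equiv m\varepsilon<1/10$. We describe a report by the values of objects. An agent's own objects have value $0$. A foreign object may be
\begin{itemize}
\item \textit{wanted}, with a stated positive value ($1$ if none is stated);
\item \textit{tolerated}, with a value in $(-\varepsilon,0)$;
\item given the value $-1$, when we say so; or
\item \textit{vetoed}, with a value so low that every bundle containing it is unacceptable.
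\end{itemize}
To tolerate a bundle is to tolerate those of its foreign objects that have no other stated value. Foreign objects that are not mentioned are vetoed. Stated values are perturbed by less than $\varepsilon$ to remove ties. So the utility of a bundle without vetoed objects is within $\eta$ of the sum of its stated values.

We also use the report $U(\alpha,\beta;\gamma)$, where $\alpha,\beta,\gamma$ are foreign objects. It gives a bonus of $2$ to each bundle containing $\alpha$ or $\beta$, and it gives $\gamma$ the value $-1$. Each of $\alpha,\beta$ that differs from $\gamma$ has a value in $(0,\varepsilon)$. We count $\alpha$ and $\beta$ as the wanted objects.
\begin{itemize}
\item This report is additive if $\alpha$ and $\beta$ have the same type.
\item It is separable if the type of $\gamma$ differs from the types of $\alpha$ and $\beta$. Indeed, if the last two types differ, then $\alpha$ and $\beta$ are the best objects of their types, so the bonus never reverses the ranking within a type.
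\item It is always a strict preference.
\end{itemize}

Under all these reports, an acceptable bundle other than the endowment contains a wanted object and no vetoed object. Draw an \textit{arrow} from $i$ to $j$ if $i$ wants an object of $j$. The owner of a traded object also trades, which gives the following fact.
\begin{quote}
$(*)$ At an individually rational allocation, each trading agent has an arrow to a trading agent. So, unless the allocation is $e$, all agents on some cycle of arrows trade.
\end{quote}

An agent \textit{secures} $c$ at a profile if some report gives him utility at least $c$ with probability one. By \textsl{strategy-proofness}, his expected utility at that profile is then at least $c$.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:most}}\label{app:main}
In this subsection, $f$ is an \textsl{individually rational} and \textsl{strategy-proof} random mechanism. Agents whose reports are not described veto all foreign objects.

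\begin{lemma}\label{lem:clone}
Let $p$ be a connected trade with a non-uniform cycle. Then $p$ has a participant $z$ with the following property. If $p'$ is obtained from $p$ by replacing $z$ with a non-participant $z'$, then $f$ does not respect both $p$ and $p'$.
\end{lemma}
\begin{proof}
Let $Z$ be a non-uniform cycle. If each label on $Z$ contained the next one, all labels would be equal. So $Z$ has consecutive arcs $b\to z\to w$, possibly with $w=b$, and there is a type $t$ in the label of $z\to w$ but not in that of $b\to z$. Let $s$ be a type in the label of $b\to z$. Let $a$ be the agent with $p^t(a)=z$. Then $a\notin\{b,z\}$. Suppose that $f$ respects both $p$ and $p'$.

For each participant $i$ of $p$, choose a foreign object $\alpha_i$ in $p_i$ as follows.
\begin{itemize}
\item If $i$ is on $Z$, then $\alpha_i$ is owned by his successor on $Z$. We take $\alpha_b=o_z^s$ and $\alpha_z=o_w^t$.
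\item If $i$ is not on $Z$, then $\alpha_i$ is owned by the next agent on a shortest path from $i$ to $Z$. If $a$ is not on $Z$, we take $\alpha_a=o_z^t$.
\end{itemize}
If $a$ is on $Z$, his successor is not $z$, so $\alpha_a$ is not of type $t$. Let $\alpha_i'$ be $\alpha_i$ with the owner $z$ replaced by $z'$. Consider the following additive profile.
\begin{itemize}
\item Agents $z$ and $z'$ want $o_w^t$, and tolerate $p_z$ and $p'_{z'}$ respectively.
\item Agent $b$ values $o_{z'}^s$ at $2$ and $o_z^s$ at $1$. He tolerates $p_b$ and $p_b'$.
\item Agent $a$ values $\alpha_a$ at $2$. He values $o_{z'}^t$ at $-1$ if he is on $Z$, and at $1$ otherwise. He tolerates $p_a$ and $p_a'$.
\item Every other participant $i$ wants $\alpha_i$ and $\alpha_i'$, and tolerates $p_i$ and $p_i'$.
\end{itemize}
Both $p$ and $p'$ improve $e$. The only cycles of arrows are $Z$ and its copy through $z'$.

Suppose that $z$ trades at an individually rational allocation. Then he receives $o_w^t$ and gives up $o_z^t$, which every other agent except $a$ vetoes. The same reasoning applies to $z'$. Hence
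\begin{equation}\label{eq:clone}
\text{if $z$ trades, $a$ receives $o_z^t$;}\qquad\text{if $z'$ trades, $a$ receives $o_{z'}^t$.}
\end{equation}
This remains true under the two misreports below.

\textit{Agent $b$ secures $2-\eta$.} Let him report that he wants $o_{z'}^s$ and tolerates $p'_b$. Then $p'$ still improves $e$, so $f$ does not select $e$. Every cycle of arrows contains $b$. By $(*)$, he trades and receives $o_{z'}^s$.

\textit{Agent $a$ secures $2-\eta$.} Let him report that he wants $\alpha_a$ and tolerates $p_a$. Then $p$ still improves $e$. By $(*)$, $z$ or $z'$ trades, and by \eqref{eq:clone} so does $a$. Thus he receives $\alpha_a$ and does not receive $o_{z'}^t$.

Now take any individually rational allocation at the original profile. Each of $a$ and $b$ has utility at most $2+\eta$. If $b$ does not receive $o_{z'}^s$, his utility is at most $1+\eta$. If he does, then $z'$ trades, and by \eqref{eq:clone} the utility of $a$ is at most $1+\eta$. So their utilities sum to at most $3+2\eta$. This is less than the $4-2\eta$ that they secure, a contradiction.
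\end{proof}

\begin{lemma}\label{lem:labels}
Let $p$ and $q$ be connected trades in which all cycles are uniform. Suppose that they have exactly two participants $a,b$ in common, and that the arc $b\to a$ lies on a cycle of $p$ with label $B$ and on a cycle of $q$ with label $B'\ne B$. If $\{B,B'\}$ is not an admissible block structure, then $f$ does not respect both $p$ and $q$.
\end{lemma}
\begin{proof}
Exchanging $p$ and $q$ if necessary, choose $t\in B\setminus B'$, $s\in B$ and $r\in B'$ as follows.
\begin{itemize}
\item If $B$ and $B'$ intersect, take $r=s\in B\cap B'$.
\item If they are disjoint and the domain is separable, we may assume that $|B|\ge2$. Take $s\neq t$.
\item If they are disjoint and the domain is strict, take $s=t$.
\end{itemize}
Let $Z_p,Z_q$ be the two cycles, and let $c,d$ be the successors of $a$ on them. Either successor may be $b$. By the choice of types, $U(o_c^s,o_d^r;o_c^t)$ belongs to the domain.

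Suppose that $f$ respects both trades, and consider the following profile.
\begin{itemize}
\item Agent $a$ reports $U(o_c^s,o_d^r;o_c^t)$ and tolerates $p_a$ and $q_a$.
\item Agent $b$ values $o_a^t$ at $2$ and $o_a^r$ at $1/2$. He tolerates $p_b$ and $q_b$.
\item Every other participant $i$ of $p$ tolerates $p_i$ and wants one object in it. This object is owned by his successor if he is on $Z_p$, and otherwise by the next agent on a shortest path to $Z_p$.
\item The other participants of $q$ report in the same way, with $q$ and $Z_q$.
\end{itemize}
Both trades improve $e$, and every cycle of arrows contains both $a$ and $b$.

If $q^t(a)\ne a$, the cycle of $q^t$ through $a$ avoids $b$. Otherwise, its path from $a$ to $b$ and the arc $b\to a$ would form a non-uniform cycle, since $t\notin B'$. This has two consequences.

First, $q_a$ does not contain $o_c^t$, because $c$ is either $b$ or a non-participant of $q$.

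Second, at an individually rational allocation,
\begin{equation}\label{eq:flow}
\text{if $b$ receives $o_a^t$, then $a$ receives $o_c^t$.}
\end{equation}
To see this, note that $a$ must receive a foreign object of type $t$. The only alternative to $o_c^t$ is the one in $q_a$. Each other member of the cycle of $q^t$ through $a$ vetoes all foreign objects of type $t$ except the next member's. So if $a$ took that alternative, the whole cycle would be carried out, and $o_a^t$ would not go to $b$.

\textit{Agent $b$ secures $2-\eta$.} Let him report that he wants $o_a^t$ and tolerates $p_b$. Then $p$ still improves $e$. By $(*)$, he trades and receives $o_a^t$.

\textit{Agent $a$ secures $2-\eta$.} Let him report that he wants $o_d^r$ and tolerates $q_a$. Then $q$ still improves $e$. By $(*)$, he receives $o_d^r$, and he does not receive $o_c^t$.

Take any individually rational allocation at the original profile. If $b$ receives $o_a^t$, then by \eqref{eq:flow} the utilities of $a$ and $b$ are at most $1+\eta$ and $5/2+\eta$. Otherwise they are at most $2+\eta$ and $1/2+\eta$. In both cases the sum is at most $7/2+2\eta<4-2\eta$, a contradiction.
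\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:most}}]
Renaming the agents by a uniformly random permutation turns a trade into a uniformly random trade of the same shape.

(i) Fix a trade of the given shape, and let $z$ be as in Lemma~\ref{lem:clone}. Keep all other participants fixed. There are $n-k+1$ ways to fill the role of $z$. After any renaming, $f$ respects at most one of the resulting trades. Averaging over renamings gives the bound.

(ii) Consider the connected shapes with at most $n/2+1$ participants for which $f$ respects more than half of the trades. A shape with a non-uniform cycle has $k\ge3$ participants, and $n\ge2k-2$ then gives $n-k+1\ge2$. So by (i), all cycles of these shapes are uniform. Let $\Pi$ be the set of their labels.

A family of blocks is admissible if and only if each of its two-element subfamilies is. So if $\Pi$ is not an admissible block structure, it contains distinct $B,B'$ such that $\{B,B'\}$ is not one. Take shapes in which these labels occur, possibly the same shape twice. They can be placed as in Lemma~\ref{lem:labels}, using at most $2(n/2+1)-2=n$ agents. After a random renaming, each of the two trades is respected with probability above $1/2$. So for some renaming both are respected, contradicting Lemma~\ref{lem:labels}.
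\end{proof}

For strict preferences, no additional agents are needed.

\begin{lemma}\label{lem:strict}
On the strict domain, suppose that every shape in $\PP$ has at most $n$ participants and that $f$ respects all trades of these shapes. Then all shapes in $\PP$ are $B$-cycles for one set $B$.
\end{lemma}
\begin{proof}
Let $p$ have its shape in $\PP$, and let $Z=(1\to2\to\dots\to\ell\to1)$ be any cycle of $p$. Number the other participants from $\ell+1$ onwards, in order of distance to $Z$. Each of them then receives an object from a lower-numbered agent.

Suppose that some member of $Z$ receives an object $o$ from outside $Z$. Rotating the names along $Z$ gives trades $p',p''$ of the same shape such that both $p'_1$ and $p''_2$ contain $o$. Consider a profile with these acceptable bundles, besides the endowments.
\begin{itemize}
\item A member of $Z$ accepts the bundles that contain an object of his successor. Agent 1 ranks $p_1'$ first, and agent 2 ranks $p_2''$ first.
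\item Any other participant accepts the bundles that contain an object of a lower-numbered agent.
\end{itemize}
Both trades improve $e$. As in $(*)$, all members of $Z$ trade at any individually rational allocation other than $e$. So each of agents 1 and 2 obtains his best bundle by reporting that no other bundle beats his endowment. By \textsl{strategy-proofness}, both receive $o$ with probability one, which is impossible.

Thus no arc leaves $Z$, so $Z$ contains all participants. This holds for every cycle of $p$. An arc outside $Z$ would create a shorter cycle, so the graph of $p$ is $Z$. Since each $p^t$ is a permutation, $p$ is a $B$-cycle for some $B$.

Finally, suppose that $\PP$ contains a $B$-cycle and a $B'$-cycle, with $t\in B\setminus B'$. Place them as trades $p$ and $q$ on $1\to\dots\to\ell\to1$ and $1\to\dots\to\ell'\to1$. Let each agent $i$ accept only $p_i$, $q_i$ and $e_i$, with $e_i$ last among these. Let agent 1 rank $p_1$ first and agent 2 rank $q_2$ first. Both agents trade at any individually rational allocation other than $e$. As before, each must receive his best bundle. But both bundles contain $o_2^t$.
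\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Proposition~\ref{prop:ttc} gives (c)$\Rightarrow$(d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is immediate.

Suppose that (c) fails. Then some shape in $\PP$ has a non-uniform cycle, or two cycle labels occurring in $\PP$ do not form an admissible block structure. So (c) already fails for a set of at most two shapes in $\PP$. Let $k$ be the largest number of participants among them. A \textsl{$\PP$-efficient} mechanism respects all trades of these shapes. By Theorem~\ref{thm:most}(ii), no such mechanism is \textsl{individually rational} and \textsl{strategy-proof} when $n\ge2k-2$. For strict preferences, Lemma~\ref{lem:strict} gives the same conclusion when $n\ge k$. This proves (b)$\Rightarrow$(c) and both bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}\label{app:unique}
By Proposition~\ref{prop:ttc}, only uniqueness remains. Let $\Pi$ be maximal, let $f$ satisfy the three properties, and let $g$ be $\Pi$-TTC.

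A report \textit{permits} a foreign object if some acceptable bundle contains it. The \textit{plain report} for a bundle wants the foreign objects in that bundle and vetoes all others, so it ranks that bundle first. We will repeatedly use the following observation. Suppose that each member of a cycle permits only one foreign object of type $t$, namely his successor's. If one member receives that object at an individually rational allocation, then all of them do.

\begin{lemma}\label{lem:ring}
Let $x=f(R)$ and $t\in B\in\Pi$. Let $r\ne t$ be a type that lies in $B$ or in no block. Let $C=(1\to2\to\dots\to\ell\to1)$ be a cycle of $x^r$ whose members submit plain reports for their allotments. If $x^t(1)\ne1$, suppose also that each member of the cycle of $x^t$ through agent 1 permits only one foreign object of type $t$. Then the first member of $C$ in the sequence $x^t(1),x^t(x^t(1)),\dots$ is agent 2.
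\end{lemma}
\begin{proof}
Suppose that this first member is $j\ne2$. In particular, $x_1$ does not contain $o_2^t$.

If $r\in B$, put $s=r$. Otherwise, by maximality, $\Pi=\{B\}$ and the domain is either strict or separable with $|B|\ge2$. Choose $s\in B$, with $s\ne t$ in the separable case. In all cases, $U(o_2^r,o_2^s;o_2^t)$ belongs to the domain. We now change the reports of the members of $C$ one at a time, reading indices modulo $\ell$.

\textbf{Step 1.} Each $i\in C$ switches to wanting $o_{i+1}^r$ and tolerating $x_i$. Before his switch he holds $o_{i+1}^r$, in a bundle that his new report prefers to $e_i$. By \textsl{strategy-proofness}, he still receives $o_{i+1}^r$. So the cycle $C$ is still carried out in type $r$.

From now on, each member of $C$ wants only objects of his successor. By $(*)$, either all members trade or none does.

\textbf{Step 2.} Each $i\in C\setminus\{1\}$ switches to valuing $o_{i+1}^t$ at $2$ and $o_{i+1}^r$ at $1/2$. He tolerates $x_i$ and the objects of $i+1$ with types in $B$. His previous allotment is still better than $e_i$, so he continues to trade, and so does all of $C$. At the end of this step, agent 1 holds $o_2^r$ and does not hold $o_2^t$.

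\textbf{Step 3.} Agent 1 switches to $U(o_2^r,o_2^s;o_2^t)$. He tolerates $x_1$ and the objects of agent 2 with types in $B$. Call the resulting profile $R^*$. His previous allotment is worth at least $2-\eta$, and any bundle containing $o_2^t$ is worth at most $1+\eta$. So he does not receive $o_2^t$ at $R^*$.

Let $i\in C\setminus\{1\}$. Suppose that at $R^*$ he reports instead that he wants only $o_{i+1}^t$ and tolerates his other permitted objects. If he did not trade, all members of $C$ would hold their endowments, and the $B$-cycle along $C$ would be an improvement. So he receives $o_{i+1}^t$ and secures $2-\eta$. Therefore he also receives $o_{i+1}^t$ at $R^*$.

In particular, agent $\ell$ receives $o_1^t$ at $R^*$. Agent 1 must then receive a permitted foreign object of type $t$ other than $o_2^t$. So $x^t(1)\ne1$, and he receives the type-$t$ object in $x_1$. The reports outside $C$ are unchanged. Following $x^t$ from agent 1 to agent $j$, each agent along the way must also receive the type-$t$ object that he has at $x$. Hence $o_j^t$ goes to agent 1 or to an agent outside $C$. But $j\ne2$, so it goes to $j-1\in C\setminus\{1\}$, a contradiction.
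\end{proof}

Suppose that $f\ne g$. The \textit{size} of a profile is the total number of objects permitted by its reports. A profile is \textit{critical} if $f$ and $g$ differ there and its size is minimal among such profiles. A \textit{$\Pi$-bundle} for agent $i$ takes each block from a single owner and contains $i$'s own objects outside the blocks. Mechanism $g$ assigns only $\Pi$-bundles. We need two facts.

\begin{itemize}
\item[(F1)] Suppose that $f_i\ne g_i$ at a critical profile. Then $i$ permits exactly the foreign objects of the better of these two bundles. Replacing his report with the plain report for that bundle gives another critical profile.
\end{itemize}
Indeed, by \textsl{strategy-proofness}, after the replacement one mechanism still gives him that bundle and the other still does not. The replacement permits no new object. By minimality, it removes none.

\begin{itemize}
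\item[(F2)] At a profile of critical size, if $f_i$ is not a $\Pi$-bundle, then it contains every object that $i$ permits.
\end{itemize}
Otherwise, the plain report for $f_i$ would give a smaller profile at which $f$ still assigns him that bundle. At that profile $f=g$, which is impossible.\smallskip

Choose a critical profile $R$ with the largest number of plain reports, and let $x=f(R)$ and $y=g(R)$. By (F1), each agent $i$ with $x_i\ne y_i$ submits the plain report for the better of these bundles.

Fix a type $t$, and consider the agents with $x^t(i)\ne y^t(i)$. As a group, they hold the same type-$t$ objects at $x$ as at $y$. Each of them permits only one foreign object of this type, so he keeps $o_i^t$ at one of the two allocations. The objects that they hold are therefore their own. It follows that they split into two sets:
\[
F^t=\{i:x^t(i)\ne i=y^t(i)\},\qquad G^t=\{i:y^t(i)\ne i=x^t(i)\},
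\]
where $F^t$ is a union of cycles of $x^t$ and $G^t$ is a union of cycles of $y^t$. Members of $F^t$ submit plain reports for $x_i$, and members of $G^t$ submit plain reports for $y_i$. We show that all these sets are empty, which contradicts $x\ne y$.\medskip

\noindent\textbf{Case 1: $G^t\neq\emptyset$.}
Then $t$ lies in a block $B$. Let $C$ be a cycle of $y^t$ in $G^t$. Each $i\in C$ wants all objects of his successor with types in $B$. By (F2), $x_i$ is a $\Pi$-bundle. It contains $o_i^t$, so it contains all his own objects with types in $B$. Hence the $B$-cycle along $C$ improves $x$, a contradiction.\medskip

\noindent\textbf{Case 2: $F^t\ne\emptyset$ for some $t\in B\in\Pi$.}
Let $C$ be a cycle of $x^t$ in $F^t$. At $y$, its members keep all their objects with types in $B$. Fix $i\in C$ and $s\in B\setminus\{t\}$. If $x^s(i)\ne i$, then $i\in F^s$, so the cycle of $x^s$ through $i$ lies in $F^s$.

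We can therefore apply Lemma~\ref{lem:ring} to $C$, following type $s$ from $i$. It shows that $x^s(i)\ne i$ and that $x^t(i)$ lies on the cycle of $x^s$ through $i$. Now apply the lemma to that cycle, following type $t$ from $i$. The first member reached must be $x^s(i)$. But it is $x^t(i)$, so $x^s(i)=x^t(i)$.

Thus each member of $C$ wants all objects of his successor with types in $B$. The $B$-cycle along $C$ improves $y$, contradicting Proposition~\ref{prop:ttc}.\medskip

\noindent\textbf{Case 3: $F^r\ne\emptyset$ for some type $r$ in no block.}
Then $\Pi=\{B\}$, and by the previous cases $x$ and $y$ agree in the types in $B$. Fix $t\in B$, and let $C=(1\to2\to\cdots)$ be a cycle of $x^r$ in $F^r$.

Let $R'$ be obtained from $R$ by letting agent 1 want only $o_2^r$ and tolerate $x_1$. This does not change the size. At $R'$, mechanism $f$ gives him $o_2^r$ by \textsl{strategy-proofness}, and hence $x_1$ by (F2). Mechanism $g$ gives him $e_1$. So $R'$ is critical.

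Suppose that $x^t(1)\ne1$. The agent who receives $o_1^t$ at $f(R')$ does not receive it at $g(R')$. By (F1), he permits no other foreign object of type $t$, so he keeps his own at $g(R')$. Repeating this argument backwards along the cycle of $f^t(R')$ through agent 1, we find that each of its members permits only one foreign object of type $t$. This cycle is then also a cycle of $x^t$.

So the hypotheses of Lemma~\ref{lem:ring} hold at $R$. The lemma shows that $x^t(1)\neq1$ and that agent 2 lies on this cycle.

At $f(R')$, the cycle $C$ is carried out in type $r$, so agent 2 receives $x_2$ by (F2). Let him switch to wanting only the type-$t$ object in $x_2$ and tolerating the rest of $x_2$. He still receives that object, so the type-$t$ cycle is carried out. Thus agent 1 trades, so he receives $o_2^r$, and hence $x_1$ by (F2).

Now let agent 1 return to his plain report $R_1$. He still receives $x_1$. So $C$ is carried out in type $r$, and agent 2 receives $x_2$ by (F2).

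At this profile, all agents other than 2 report as in $R$. If agent 2 submitted the plain report for $y_2$, the size would fall, so $f$ would agree with $g$. By the \textsl{strategy-proofness} of $g$, he would receive $y_2$. This bundle contains his wanted object and fewer of his tolerated objects than $x_2$, so he prefers it to $x_2$. This contradicts the \textsl{strategy-proofness} of $f$.\qed

\section{Appendix: independence of the properties}\label{app:indep}
Let $m\ge2$. For each property in Theorem~\ref{thm:unique}, we give a mechanism that violates it and satisfies the other two.

\begin{example}[\textsl{$\Pi$-efficiency}]
Always select $e$.
\end{example}
\begin{example}[\textsl{Individual rationality}]
Let the agents, in a fixed order, choose their best remaining bundles.
\end{example}
\begin{example}[\textsl{Strategy-proofness}]
At each profile, select an allocation that is individually rational and Pareto efficient. This mechanism respects all two-agent swaps of $\{1\}$ and of $\{1,2\}$. By Lemma~\ref{lem:labels}, it is not \textsl{strategy-proof}.
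\end{example}

\begin{thebibliography}{99}\small
\bibitem[Amanatidis et~al.(2017)]{abcm} Amanatidis, G., G. Birmpas, G. Christodoulou and E. Markakis (2017). Truthful allocation mechanisms without payments: characterization and implications on fairness. arXiv:1705.10706.
\bibitem[Anno and Kurino(2016)]{anno} Anno, H. and M. Kurino (2016). On the operation of multiple matching markets. \textit{Games and Economic Behavior} 100.
\bibitem[Barber\`a and Jackson(1995)]{bj} Barber\`a, S. and M. O. Jackson (1995). Strategy-proof exchange. \textit{Econometrica} 63.
\bibitem[Coreno and Feng(2024)]{coreno} Coreno, J. and D. Feng (2024). Axioms for top trading cycles in multi-object reallocation. arXiv:2404.04822.
\bibitem[Feng(2023)]{feng} Feng, D. (2023). Efficiency in multiple-type housing markets. arXiv:2308.14989. Numbering refers to the arXiv version.
\bibitem[Feng et~al.(2024)]{fkk} Feng, D., B. Klaus and F. Klijn (2024). Characterizing the typewise top-trading-cycles mechanism for multiple-type housing markets. \textit{Games and Economic Behavior} 146.
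\bibitem[Klaus(2008)]{klaus} Klaus, B. (2008). The coordinate-wise core for multiple-type housing markets is second-best incentive compatible. \textit{Journal of Mathematical Economics} 44.
\bibitem[Konishi et~al.(2001)]{kqw} Konishi, H., T. Quint and J. Wako (2001). On the Shapley--Scarf economy: the case of multiple types of indivisible goods. \textit{Journal of Mathematical Economics} 35.
\bibitem[Ma(1994)]{ma} Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. \textit{International Journal of Game Theory} 23.
\bibitem[Moulin(1995)]{moulin} Moulin, H. (1995). \textit{Cooperative Microeconomics}. Princeton University Press.
\bibitem[P\'apai(2003)]{papai03} P\'apai, S. (2003). Strategyproof exchange of indivisible goods. \textit{Journal of Mathematical Economics} 39.
\bibitem[P\'apai(2007)]{papai07} P\'apai, S. (2007). Exchange in a general market with indivisible goods. \textit{Journal of Economic Theory} 132.
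\bibitem[Roth(1982)]{roth} Roth, A. E. (1982). Incentive compatibility in a market with indivisible goods. \textit{Economics Letters} 9.
\bibitem[Sethuraman(2016)]{sethuraman} Sethuraman, J. (2016). An alternative proof of a characterization of the TTC mechanism. \textit{Operations Research Letters} 44.
\bibitem[Shapley and Scarf(1974)]{ss} Shapley, L. and H. Scarf (1974). On cores and indivisibility. \textit{Journal of Mathematical Economics} 1.
\bibitem[S\"onmez(1999)]{sonmez} S\"onmez, T. (1999). Strategy-proofness and essentially single-valued cores. \textit{Econometrica} 67.
\bibitem[Wako(2005)]{wako} Wako, J. (2005). Coalition-proof Nash allocation in a barter game with multiple indivisible goods. \textit{Mathematical Social Sciences} 49.
\bibitem[Wang(2026)]{wang} Wang, P. (2026). How much separability does typewise top trading cycles need? arXiv:2612.50394.
\end{thebibliography}
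\end{document}
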